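\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

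\title[Nonlinear Mock Theta Congruences]{Nonlinear Congruences for Mock Theta Functions Modulo Every Prime $\ell\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(q)=\sum a(n)q^n$ be Ramanujan's third order mock theta function. We show that congruences on arithmetic progressions do not account for all congruences of $a(n)$. For every prime $\ell\geq5$ there is a polynomial $P\in\Z[t]$ of degree $\ell$ such that
\[
 a(P(t))\equiv0\pmod\ell\quad\text{for all }t\geq1,
\]
and this congruence does not follow from any finite set of linear congruences. The same is true for the mock theta function $\omega(q)$. The proof rests on an exact formula modulo $\ell$, valid on suitable progressions, for the coefficients in terms of ideal classes of imaginary quadratic fields.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

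Two of the best known mock theta functions are
\begin{align*}
 f(q)&=\sum_{n=0}^\infty a(n)q^n:=1+\sum_{n=1}^\infty\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2},\\
 \omega(q)&=\sum_{n=0}^\infty c(n)q^n:=\sum_{n=0}^\infty\frac{q^{2n^2+2n}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}.
\end{align*}
The integer $a(n)$ is the excess of partitions of $n$ with even rank over those with odd rank, and the arithmetic of these series has been developed in parallel with that of the partition function.

The central objects in this theory are linear congruences, that is, congruences $a(An+B)\equiv0\pmod\ell$ which hold on a whole residue class. For partitions, Ono \cite{Ono} and Ahlgren and Ono \cite{AO} constructed such congruences for all primes $\ell\geq5$, and Radu \cite{Radu} determined the classes modulo $\ell$ in which they can occur. For mock theta functions, linear congruences were constructed by Andersen, Friedlander, Fuller and Goodson \cite{AFFG}. Ahlgren and Kim \cite{AK} showed that $f(q)$ and $\omega(q)$ have none modulo $3$. For $\ell\geq5$, Andersen \cite{Andersen} proved that a linear congruence for $f(q)$ forces $\ell\mid A$ and $\leg{1-24B}{\ell}\neq1$, with a similar statement for $\omega(q)$. There are also congruences which express the coefficients in a single square class through Hecke eigenvalues \cite{Berg,BO}, and congruences between two linear progressions \cite{CCG}.

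Does a classification of linear congruences describe every polynomial sequence on which the coefficients vanish modulo $\ell$? We show that the answer is no for every prime $\ell\geq5$.

\begin{thm}\label{thm:main}
Let $\ell\geq5$ be prime. There are polynomials $P,Q\in\Z[t]$ of degree $\ell$, with positive coefficients, such that
\[
 a(P(t))\equiv c(Q(t))\equiv0\pmod\ell\qquad\text{for all integers }t\geq1,
\]
while $a(P(0))$ and $c(Q(0))$ are not divisible by $\ell$.
\end{thm}

The failure at $t=0$ separates these congruences from the linear ones.

\begin{cor}\label{cor:main}
Given finitely many residue classes on which $a(n)\equiv0\pmod\ell$ for all large $n$, there is an integer $M\geq1$ such that none of them contains any of the numbers $P(Mt)$, $t\geq1$. The same holds for $c(n)$ and $Q$.
\end{cor}

These congruences come from class groups. To explain this we combine the two functions into one sequence. For positive integers $s\equiv8,20,23\pmod{24}$ set
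\[
 b(s):=\begin{cases}a\bigl(\frac{s+1}{24}\bigr)&\text{if }s\equiv23\pmod{24},\\[2pt]
 4c\bigl(\frac{s-8}{12}\bigr)&\text{if }s\equiv8\pmod{12}.\end{cases}
\]
Let $K=\Q(\sqrt{-s})$ and let $h$ be its class number. The prime $3$ splits in $K$, and we let $\fq=(3,1+\sqrt{-s})$. Let $d(s)$ be the degree of the Heegner divisor of discriminant $-s$ on $X_0(6)$ (see Section~\ref{sec:prelim}).

Suppose that $\ell\,\|\,s$. Then $d(s)$ is a multiple of $h$, and it equals $h$ if $-s$ is fundamental. On elements of $K^\times$ which are prime to $\ell$ we have the homomorphism
\[
 \kappa(x+y\sqrt{-s}):=y/x\in\F_\ell .
\]
Define
\begin{equation}\label{eq:lambda}
 \lambda(s):=\kappa(\beta),\qquad\text{where }(\beta)=\fq^{d(s)}.
\end{equation}

\begin{thm}\label{thm:formula}
Let $\ell\geq5$ be prime. There are a positive integer $m$ with $(m,6\ell)=1$ and signs $\chi_p=\pm1$, for the primes $p\mid m$, with the following properties. Let $\cS$ be the set of positive integers $s\equiv8,20,23\pmod{24}$ such that $\ell\,\|\,s$ and $\leg{-s}{p}=\chi_p$ for all $p\mid m$.
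\begin{enumerate}
\item There is a constant $C\in\F_\ell^\times$ such that for all $s\in\cS$,
\[
 b(m^2s)\equiv\pm C\lambda(s)\pmod\ell,
\]
where the sign depends only on $s$ modulo $24$.
\item The set $\cS$ contains both odd and even integers $s$ with $\lambda(s)\neq0$.
\end{enumerate}
\end{thm}

For $\ell=5$ everything can be made explicit.

\begin{example}\label{ex:1}
If $\ell=5$ we may take $m=1$ and $C=2$ (see the end of Section~\ref{sec:formula}). For instance, the discriminants $-95$ and $-215$ have class numbers $8$ and $14$, and
\[
 3^8=71^2+95\cdot4^2,\qquad 3^{14}=2027^2+215\cdot56^2.
\]
So $\lambda(95)=\pm1$ and $\lambda(215)=\pm3$, in agreement with $a(4)=-3$ and $a(9)=6$.
\end{example}

\begin{example}\label{ex:2}
For all integers $t\geq1$ we have
\[
 c\left(\frac{(44250t+9)^5-13974}{75}\right)\equiv0\pmod5,
\]
while the value $c(601)$ at $t=0$ is not divisible by $5$. We verify this at the end of Section~\ref{sec:main}.
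\end{example}

We start from the formula of Bruinier and Schwagenscheidt \cite{BS} which gives $b(s)$ as a sum of CM values of a modular function $F$. Reducing such values at supersingular points is a familiar source of congruences (see, for example, \cite{EOY}). We use Hecke operators to move $F$ to a function whose differential agrees, at all supersingular points, with a multiple of the logarithmic differential of a modular unit. This turns the sum into a product which can be evaluated. The operators are chosen by Chebotarev's theorem, as in \cite{Ono}, but they must leave a specific nonzero vector instead of annihilating everything. Theorem~\ref{thm:main} then follows from Nagell's construction \cite{Nagell} of ideal classes of order $\ell$.

\begin{rem*}
We do not show that an individual value $P(t)$ avoids all linear congruences at once. Also, the method does not apply to the partition function, since the corresponding product of values of a modular unit is trivial.
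\end{rem*}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell\geq5$ is prime and $q=e^{2\pi iz}$. We write $G[n]$ for the coefficient of $q^n$ in a series $G$. The curve $X=X_0(6)$ is a projective line over $\Z[1/6]$. It has no elliptic points, and the group generated by the Atkin--Lehner involutions $W_2$ and $W_3$ permutes its four cusps simply transitively. A function or differential on $X$ has \emph{type $(+,-)$} if it is fixed by $W_2$ and negated by $W_3$. Define
\begin{align*}
 F(z)&:=-\frac{E_4(z)+4E_4(2z)-9E_4(3z)-36E_4(6z)}{40\,(\eta(z)\eta(2z)\eta(3z)\eta(6z))^2}=q^{-1}-4-83q-\cdots,\\
 U(z)&:=\frac{\Delta(z)\Delta(2z)}{\Delta(3z)\Delta(6z)}=q^{-6}+\cdots.
\end{align*}
The functions $F$ and $U^{\pm1}$ have integral coefficients and are regular away from the cusps over $\Z[1/6]$. Both $F$ and $dU/U$ have type $(+,-)$.

Suppose that $s>0$ and $-s\equiv r^2\pmod{24}$ with $3\nmid r$. The Heegner divisor $Z(s,r)$ on $X$ is the sum of the roots of the $\Gamma_0(6)$-classes of positive definite forms $[A,B,C]$ of discriminant $-s$ with $6\mid A$ and $B\equiv r\pmod{12}$. Imprimitive forms are included. We write $Z(s)$ for $Z(s,r)$ with $r=4,10,1$ according as $s\equiv8,20,23\pmod{24}$, and we put $d(s)=\deg Z(s)$. Note that $r\equiv1\pmod3$ in each case.

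We need some standard facts about these divisors (see \cite[I.1 and II.1]{GKZ}). Assume that $\ell\,\|\,s$, so that the units of $K$ are $\pm1$. The divisor $Z(s,r)$ is rational over $K$. Its points are defined over ring class fields of conductor prime to $\ell$, and each generates over $K$ a field containing the Hilbert class field. Thus $h\mid d(s)$. If $-s$ is fundamental then $d(s)=h$.

For a function $\Phi$ and a divisor $Z$, let $\Phi(Z)$ denote the sum of the values of $\Phi$ on $Z$. The following is \cite[Theorem 3.1]{BS} together with its proof, which builds on work of Zwegers \cite{Zwegers}.

\begin{thm}\label{thm:BS}
There is a harmonic Maass form $H=(H_r)_{r\bmod12}$ of weight $1/2$ for the dual of the Weil representation of $(\Z/12\Z,\,r^2/24)$ with these properties.
\begin{enumerate}
\item We have $H_{-r}=-H_r$, and $H_r=0$ if $3\mid r$.
\item The non-holomorphic part is supported on exponents $-k^2/24$, $k\in\Z$.
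\item The holomorphic part of $H_1$ is $q^{-1/24}f(q)$. If $3\nmid r$, $s>0$ and $-s\equiv r^2\pmod{24}$, then the coefficient of $q^{s/24}$ in $H_r$ is $\pm b(s)$, and
\begin{equation}\label{eq:trace}
 F(Z(s,r))-\overline{F(Z(s,r))}=\pm2\sqrt{-s}\,b(s).
\end{equation}
Both signs depend only on $r$ modulo $12$.
\end{enumerate}
\end{thm}

At a point $z$ of $Z(s)$ the lattice $[1,3z]$ is $\fq\,[1,z]$, and $[1,6z]$ is $\fq\,[1,2z]$. The factorization of quotients of $\Delta$ at CM points \cite[Chapter 12, \S2]{Lang} then shows that $U(z)$ generates the ideal $\fq^{24}$. The product over $Z(s)$ lies in $K$, so with $\beta$ as in \eqref{eq:lambda} we have
\begin{equation}\label{eq:norm}
 \prod_{z\in Z(s)}U(z)=\pm\beta^{24}.
\end{equation}

For primes $p\geq5$ let $T_p$ be the Hecke correspondence which sums over the $p+1$ isogenies of degree $p$. It commutes with $W_2$ and $W_3$, and on functions it is given by
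\begin{equation}\label{eq:Tp}
 (T_p\Phi)[n]=p\,\Phi[pn]+\Phi[n/p].
\end{equation}
For $\chi=\pm1$ define polynomials $g_e=g_{p,\chi,e}$ by
\[
 g_0=1,\qquad g_1=x-\chi,\qquad g_{e+1}=xg_e-pg_{e-1}.
\]

\begin{lem}\label{lem:hecke}
Suppose that $\ell\,\|\,s$ and $p\nmid6s$, and let $\chi=\leg{-s}{p}$. Then
\[
 Z(p^{2e}s,p^er)=g_{p,\chi,e}(T_p)\,Z(s,r).
\]
\end{lem}

\begin{proof}
Write the left side as $Z_e=Y_0+\cdots+Y_e$, where $Y_i$ consists of the points whose conductor is exactly divisible by $p^i$. The usual description of $p$-isogenies between CM curves gives
\[
 T_pY_0=(1+\chi)Y_0+Y_1,\quad T_pY_1=(p-\chi)Y_0+Y_2,\quad T_pY_i=pY_{i-1}+Y_{i+1}\ \ (i\geq2).
\]
Hence $T_pZ_0=Z_1+\chi Z_0$ and $T_pZ_e=Z_{e+1}+pZ_{e-1}$ for $e\geq1$.
\end{proof}

We will use three more results from the literature. Let $\nu$ be the $\ell$-adic cyclotomic character and $\bar\nu$ its reduction.

\begin{thm}[Deligne, Fontaine; see {\cite[Theorems 2.5, 2.6]{Edixhoven}} and \cite{Wiles}]\label{thm:ord}
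Let $\rho$ be the $\ell$-adic representation of a newform with level prime to $\ell$, trivial character, and weight $2\leq k\leq\ell+1$. If the reduction of $\rho$ is reducible, then the newform is ordinary at $\ell$. In this case the restriction of $\rho$ to a decomposition group at $\ell$ is upper triangular, with shape $\smat{\nu^{k-1}}{*}{0}{1}$ on inertia.
\end{thm}

\begin{thm}[{\cite[VII, Corollaire 3.12]{DR}}]\label{thm:DR}
Let $g\in M_k(\Gamma(N))$ have coefficients in $\Z[\zeta_N]$, and let $\mathfrak l$ be a prime above $\ell$. If $\ell^e\,\|\,N$ and $\gamma\in\Gamma_0(\ell^e)$, then $g$ and $g|_k\gamma$ have the same $\mathfrak l$-adic valuation.
\end{thm}

\begin{thm}[\cite{Ramare}]\label{thm:R}
If $\psi$ is an odd primitive character with even conductor $D$, then $|L(1,\psi)|\leq\frac14\log D+\frac54-\frac12\log3$.
\end{thm}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

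We first find one discriminant at which $\lambda$ does not vanish. It will determine the signs $\chi_p$.

\begin{lem}\label{lem:seed}
There is a fundamental discriminant $-s_0$ with $s_0\equiv20\pmod{24}$, $\ell\mid s_0$, and $\lambda(s_0)\neq0$.
\end{lem}

\begin{proof}
Let $j$ be minimal with $2\cdot3^j>\ell$, and put $v=2\cdot3^j-\ell$. Then $1\leq j<\ell$, $0<v<2\ell$, $(v,6\ell)=1$, and $\ell v\equiv5\pmod{12}$. Write $\ell v=y^2s'$ with $s'$ squarefree, and set $s_0=4s'$. Then $-s_0$ is fundamental, $s_0\equiv20\pmod{24}$, and $s_0<8\ell^2$. The element
\[
 \gamma=3^j-\ell+y\sqrt{-s'}
\]
has norm $3^{2j}$ and is not divisible by $3$. So it generates $\fq^{2j}$ or $\bar\fq^{2j}$. Also $\kappa(\gamma)\neq0$. Since $2j\lambda(s_0)=\pm h\kappa(\gamma)$, it is enough to prove that $\ell\nmid h$.

Let $o$ be the order of the class of $\fq$. It divides $2j$, so it is prime to $\ell$. A generator of $\fq^o$ is an irrational element of $\Z[\sqrt{-s'}]$, so $3^o\geq s'\geq5$ and $o\geq2$. By Theorem~\ref{thm:R} and the class number formula,
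\[
 h\leq\frac{\sqrt8\,\ell}{\pi}\left(\frac{\log(4\cdot3^o)}4+0.71\right)<\ell\left(\frac o4+1\right)<\ell o.
\]
As $o\mid h$, this gives $\ell\nmid h$.
\end{proof}

Fix $s_0$ and put $\chi_p=\leg{-s_0}{p}$. For $m=\prod p^{e_p}$ with $(m,3s_0)=1$ define
\[
 \cT_m:=\prod_{p\mid m}g_{p,\chi_p,e_p}(T_p).
\]
The curve $X_{\F_\ell}$ has $\ell-1$ geometric supersingular points. They are the zeros of the Hasse invariant $E_{\ell-1}$, and these zeros are simple. Let $\cV$ be the space of functions of type $(+,-)$ on $X_{\F_\ell}$ which have at most simple poles at these points and no other poles. The main step is the following.

\begin{prop}\label{prop:key}
There are an integer $m$ prime to $3s_0$ and a constant $u\in\F_\ell^\times$ such that
\[
 (\cT_mG)[1]=u\,G[0]\qquad\text{for all }G\in\cV.
\]
\end{prop}

We deduce the theorem from this proposition before proving it.

\begin{proof}[Proof of Theorem~\ref{thm:formula}\textup{(1)}]
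Let $\Phi=\cT_mF$, and consider the differential
\[
 \xi=d\Phi-\frac u6\,\frac{dU}U
\]
on $X_{\F_\ell}$. It has type $(+,-)$ and is regular away from the cusps. We claim that it vanishes at all supersingular points.

Let $G\in\cV$. By \eqref{eq:Tp}, each $T_p$ is self-adjoint for the pairing $\Res_{q=0}(G\,d\Phi)$ on Laurent series. Since $F=q^{-1}+O(1)$, we find that
\[
 \Res_\infty(G\xi)=-(\cT_mG)[1]+u\,G[0]=0.
\]
The differential $G\xi$ is fixed by $W_2$ and $W_3$, so its residue vanishes at every cusp. Hence its residues at the supersingular points sum to zero. By symmetry, this sum also vanishes when $G$ has one of the other three types. So it vanishes for every $G$ with at most simple poles at the supersingular points and no other poles. On a projective line we can choose $G$ over $\overline\F_\ell$ with a pole at any one of these points only. The claim follows.

Now let $s\in\cS$ and $\pi=\sqrt{-s}$. Let $R$ be the ring of integers in the completed maximal unramified extension of $\Q_\ell(\pi)$. It has uniformizer $\pi$, and it has an involution $\iota$ which is trivial on the residue field and sends $\pi$ to $-\pi$. Each $z\in Z(s)$ is an $R$-point of $X$ whose reduction $\tilde z$ is supersingular, because $\ell$ ramifies in $K$. Let $x$ be a coordinate on $X$ over $\Z_\ell$ with its pole at a cusp, and write $x(z)-x(\iota z)=\pi v_z$. Taylor's formula gives
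\[
 \Phi(z)-\iota\Phi(z)\equiv\pi v_z\frac{d\Phi}{dx}(\tilde z),\qquad
 \frac{U(z)}{\iota U(z)}\equiv1+\pi v_z\frac{dU}{U\,dx}(\tilde z)\pmod{\pi^2}.
\]
We sum the first congruence and multiply the second over $Z(s)$. By \eqref{eq:norm} the product is $(\beta/\bar\beta)^{24}\equiv1+48\lambda(s)\pi$. The claim therefore implies that
\[
 \Phi(Z(s))-\overline{\Phi(Z(s))}\equiv8u\lambda(s)\pi\pmod{\pi^2}.
\]
By Lemma~\ref{lem:hecke} and \eqref{eq:trace}, the left side is $\pm2m\pi\,b(m^2s)$, with a sign depending only on $s$ modulo $24$. This proves (1) with $C=4u/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}\textup{(2)}]
The even integer $s_0$ lies in $\cS$, and $\ell\nmid b(m^2s_0)$ by (1). To obtain an odd integer we pass from $\omega(q)$ to $f(q)$ with Theorem~\ref{thm:DR}, in the manner of \cite{Andersen,Radu}.

Let $\phi$ be the indicator function of the integers $m^2s$ with $\ell\,\|\,s$ and $\leg{-s}p=\chi_p$ for all $p\mid m$. It has period $L=\ell^2m^3$. Let $H^\phi$ be obtained from $H$ by multiplying the terms of exponent $n/24$ by $\phi(n)$. This is a linear combination of the translates $H(z+y)$ with $y\in\frac{24}L\Z$. Since $\phi(-k^2)=0$, its components are weakly holomorphic forms with integral coefficients. So $\Delta^j(H_1^\phi)^{24}$ is a holomorphic form on $\Gamma(N)$ for some $j$ and $N$.

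Choose $\gamma=\smat abcd\in\SL_2(\Z)$ with $c>0$ which is congruent to $S=\smat0{-1}10$ modulo $24$, and to the identity modulo $L^2$ and modulo the $\ell$-part of $N$. For $y\in\frac{24}L\Z$ the matrix
\[
 \gamma_y=\begin{pmatrix}1&y\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-y\\0&1\end{pmatrix}
 =\begin{pmatrix}a+yc&b+y(d-a)-y^2c\\c&d-yc\end{pmatrix}
\]
is integral and congruent to $\gamma$ modulo $24$. Since $L^2\mid c$, we also have $\leg{d-yc}{c}=\leg dc$. For odd $c>0$ the multiplier of $\eta$ depends only on this symbol and on the matrix modulo $24$. Moreover $H/\eta$ transforms under a representation of $\SL_2(\Z/24\Z)$. So $H$ has the same multiplier at every $\gamma_y$, and this is a root of unity times its multiplier at $S$. It follows that
\[
 (cz+d)^{-1/2}H_1^\phi(\gamma z)=\frac{\zeta}{\sqrt{12}}\sum_{r\bmod12}e^{2\pi ir/12}H_r^\phi(z)
\]
for a root of unity $\zeta$.

Only $r=\pm2$ contribute to the coefficient of $q^{m^2s_0/24}$ on the right. That coefficient is a root of unity times $b(m^2s_0)/2$, so it is a unit at $\ell$. By Theorem~\ref{thm:DR} we conclude that $H_1^\phi\not\equiv0\pmod\ell$. Thus $\ell\nmid b(m^2s)$ for some odd $s\in\cS$, and $\lambda(s)\neq0$ by (1).
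\end{proof}

It remains to prove Proposition~\ref{prop:key}. This takes three lemmas.

\begin{lem}\label{lem:cyclic}
If $G\in\cV$ and $G[n]=0$ for all $n$ prime to $6\ell$, then $G=0$.
\end{lem}

\begin{proof}
We use the argument of Atkin and Lehner. Suppose that $p\in\{2,3\}$ and $(N,p\ell)=1$. Let $\xi$ be a differential on $X_0(pN)_{\F_\ell}$ with $W_p\xi=\pm\xi$, whose expansion is $dq/q$ times a power series in $q^p$ without constant term. We claim that $\xi=0$. Indeed, the pullback $\xi_1$ of $\xi$ under $z\mapsto z/p$ is invariant under $\Gamma^0(p)\cap\Gamma_0(N)$ and under $\smat1101$. So it has level $N$. This is valid modulo $\ell$ because coverings of modular curves of level prime to $\ell$ keep their Galois groups on reduction. Then $W_p\xi=\xi_1$, and $\xi_1=\pm\xi$ forces $\xi=0$ on comparing leading exponents.

The coefficients $nG[n]$ of $dG$ vanish for $(n,6)=1$. Removing the terms with $3\mid n$ gives a differential of level $18$. It is still fixed by $W_2$, since $W_2$ commutes with the operators $U_3$ and $V_3$. By the claim with $p=2$ it is zero. The claim with $p=3$ now gives $dG=0$. So $G$ is an $\ell$-th power with at most simple poles. It is therefore constant, and a constant of type $(+,-)$ is zero.
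\end{proof}

Let $\cM$ be the module of forms $g\in M_{\ell-1}(\Gamma_0(6),\Z_\ell)$ with
\[
 g|W_2=\leg2\ell g,\qquad g|W_3=-\leg3\ell g.
\]
We have $E_{\ell-1}|W_p\equiv\leg p\ell E_{\ell-1}\pmod\ell$ for $p=2,3$, and $M_{\ell-1}(\Gamma_0(6))$ has dimension $\ell$. So $g\mapsto g/E_{\ell-1}$ identifies $\cM/\ell\cM$ with $\cV$. For $p\nmid6\ell$ we let $T_p$ act on $\cM$ as $p$ times the usual Hecke operator. This agrees with \eqref{eq:Tp} on $\cV$.

Accordingly, we twist the usual Galois representations by $\nu$. Each system of eigenvalues in $\cM$ then has a representation $\rho$ with
\[
 \tr\rho(\mathrm{Frob}_p)=T_p,\qquad\det\rho=\nu^\ell.
\]
For the Eisenstein series $\rho=\nu^{\ell-1}\oplus\nu$. Since the level is squarefree, inertia at $2$ acts unipotently in every $\rho$. On the other hand, $\Q(\sqrt{-s_0})$ is ramified at $2$. So when we apply Chebotarev's theorem to these representations, \emph{we may prescribe $\chi_p$ independently}.

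Let $\fm$ be the ideal generated by $\ell$ and the operators $T_p-1-p$.

\begin{lem}\label{lem:kill}
Let $(t_p)$ be a system of eigenvalues in $\cV\otimes\overline\F_\ell$ different from $(1+p)$. There are infinitely many primes $p$ such that, for some $e$,
\[
 g_{p,\chi_p,e}(t_p)=0\quad\text{and}\quad g_{p,\chi_p,e}(1+p)\neq0\quad\text{in }\overline\F_\ell.
\]
\end{lem}

\begin{proof}
Let $\bar\rho$ be the associated semisimple representation. If every element of $\bar\rho(\ker\bar\nu)$ were unipotent, this normal $\ell$-subgroup would act trivially, and $\bar\rho$ would be a sum of two powers of $\bar\nu$. Theorem~\ref{thm:ord} would then give $\bar\rho=1\oplus\bar\nu$, contrary to assumption. So some element of $\ker\bar\nu$ has eigenvalues $\zeta^{\pm1}$, where $\zeta$ has prime order $r\neq\ell$.

For either value of $\chi_p$, we thus have infinitely many $p\equiv1\pmod\ell$ with $t_p=\zeta+\zeta^{-1}$. For such $p$ the recurrence gives, modulo $\ell$,
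\[
 g_{p,\chi,e}(x+x^{-1})=(-\chi)^e\sum_{i=-e}^e(-\chi x)^i.
\]
If $r$ is odd, take $\chi_p=-1$ and $2e+1=r$. The values at $x=\zeta$ and $x=1$ are then $0$ and $r$. If $r=2$, take $\chi_p=1$ and $2e+1=\ell$. The values are then $0$ and $1$.
\end{proof}

Let $\T$ be the localization at $\fm$ of the $\Z_\ell$-algebra generated on $\cM$ by the $T_p$ with $p\nmid6\ell$. The next lemma is an analogue of Mazur's theorem \cite{Mazur} that the Eisenstein ideal is locally principal. The first half of the proof follows the method of \cite[Chapter 1]{BC}.

\begin{lem}\label{lem:principal}
There are infinitely many primes $p$ with $\chi_p=-1$ such that $T_p+1$ generates the maximal ideal of $\T/\ell\T$.
\end{lem}

\begin{proof}
We may assume that this ideal is not zero. If a system of eigenvalues in $\cM$ is new at $2$, then its $U_2$-eigenvalue is $-\leg2\ell2^{(\ell-3)/2}\equiv-\frac12\pmod\ell$. In this case $\tr\rho(\mathrm{Frob}_2)\equiv-3\not\equiv3$, so the system does not belong to $\fm$. The representations belonging to $\fm$ therefore combine to give
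\[
 \rho=(\rho_{ij}):\cG\to\mathrm{GL}_2(\T\otimes E),
\]
where $E/\Q_\ell$ is finite and $\cG$ is the Galois group of the maximal extension of $\Q$ unramified outside $3\ell\infty$. The traces lie in $\T$ and reduce to $1+\bar\nu$.

Choose $\sigma$ in the inertia group at $\ell$ such that $\nu(\sigma)$ has order $\ell-1$. By Theorem~\ref{thm:ord} we may choose the basis so that $\rho(\sigma)=\smat100{\nu(\sigma)}$, so that $\rho_{21}$ vanishes on the decomposition group at $\ell$, and so that $\rho_{22}=\nu$ on inertia. From the traces of $\rho(g)$ and $\rho(\sigma g)$ we see that $\rho_{11}$ and $\rho_{22}$ take values in $\T$ and reduce to $1$ and $\bar\nu$.

Let $B$ and $B'$ be the $\T$-modules generated by the values of $\rho_{12}$ and $\rho_{21}$. They are finitely generated, and $J=BB'$ is an ideal contained in $\fm$, since
\[
 \rho_{12}(g)\rho_{21}(g')=\rho_{11}(gg')-\rho_{11}(g)\rho_{11}(g').
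\]
The maps $\psi\mapsto\bar\nu^{-1}\cdot(\psi\circ\rho_{12})$ and $\psi\mapsto\psi\circ\rho_{21}$ define homomorphisms
\[
 \mathrm{Hom}_\T(B,\F_\ell)\to H^1(\cG,\bar\nu^{-1}),\qquad
 \mathrm{Hom}_\T(B',\F_\ell)\to H^1(\cG,\bar\nu).
\]
They are injective, because a coboundary which vanishes at $\sigma$ is zero.

By Kummer theory $H^1(\cG,\bar\nu)$ is spanned by the classes of $3$ and $\ell$. The image of the second map is locally trivial at $\ell$, so it lies in the span of $3$. For the first map, note that $H^0(\Q_v,\bar\nu^2)=0$ for $v=3$ and $v=\ell$. By Poitou--Tate duality, $H^2(\cG,\bar\nu^{-1})$ is therefore dual to the group of everywhere locally trivial classes in $H^1(\cG,\bar\nu^2)$. The $\bar\nu^{-1}$-part of the class group of $\Q(\zeta_\ell)$ is trivial by Herbrand's theorem, as $B_2=1/6$. So the $\bar\nu^2$-part is trivial by reflection (see \cite[Theorems 6.17 and 10.9]{Washington}). Hence $H^2(\cG,\bar\nu^{-1})=0$, and the global Euler characteristic formula gives $\dim H^1(\cG,\bar\nu^{-1})=1$. It follows that $B$ and $B'$ are cyclic and that $J$ is principal.

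Modulo $J$ the function $\rho_{22}\nu^{-1}$ is a character with pro-$\ell$ image which is unramified outside $3$. Such a character is trivial. So $T_p\equiv p^{\ell-1}+p\pmod J$ for all $p\nmid6\ell$, and $\fm\T=(\ell,J)$.

We now find a generator of the required shape. On $\ker\bar\nu$, the maps $\rho_{12}$ and $\rho_{21}$ induce homomorphisms to $B/\fm B$ and $B'/\fm B'$. Neither is zero, since $\cG$ is generated by $\sigma$ and $\ker\bar\nu$. Choose $g\in\ker\bar\nu$ outside both kernels. Since $\det\rho(g)\equiv1\pmod\ell$, we have
\[
 \tr\rho(g)-2\equiv\rho_{12}(g)\rho_{21}(g)-(\rho_{11}(g)-1)(\rho_{22}(g)-1)\pmod\ell.
\]
So $\tr\rho(g)-2$ generates the maximal ideal of $\T/\ell\T$. Put $\theta=\tr\rho+1$ and choose $x\in\cG$ with $\bar\nu(x)=-2$. Then $\theta(x)$, $\theta(xg)$ and $\theta(xg^{-1})$ lie in $\fm$, and the Cayley--Hamilton theorem gives
\[
 \theta(xg)+\theta(xg^{-1})-\theta(x)\tr\rho(g)\equiv2-\tr\rho(g)\pmod\ell.
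\]
So one of these three elements is a generator. The lemma follows from Chebotarev's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $\ell-1\geq4$, a function with at most simple poles at the supersingular points can take any prescribed values at the four cusps. Projecting to type $(+,-)$, we see that the functional $G\mapsto G[0]$ is not zero on $\cV$. By \eqref{eq:Tp} it is annihilated by $\fm$.

By Lemma~\ref{lem:cyclic}, the dual of $\cV$ is generated as a Hecke module by $G\mapsto G[1]$. So by Lemma~\ref{lem:principal} the dual of the summand $\cV_\fm$ is isomorphic to $\F_\ell[x]/(x^n)$ for some $n\geq1$. Here $G[1]$ corresponds to $1$, and $G[0]$ corresponds to a nonzero multiple of $x^{n-1}$.

For each system of eigenvalues other than $(1+p)$, choose $\dim\cV$ prime powers $p^e$ from Lemma~\ref{lem:kill}. Choose also $n-1$ primes from Lemma~\ref{lem:principal}. We take all of these primes to be distinct and prime to $3s_0$, and we let $m$ be the product of the chosen factors. The factors of the first kind together annihilate all generalized eigenspaces except $\cV_\fm$, on which they are invertible. Each factor of the second kind contributes $g_{p,-1,1}(T_p)=T_p+1$, which acts as $x$ times a unit. Hence $(\cT_mG)[1]$ is a nonzero multiple of $G[0]$.
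\end{proof}

If $\ell=5$, the only newform of weight $4$ and level dividing $6$ is fixed by $W_2$, so it does not lie in $\cM$. Thus $\cM$ is generated by
\[
 -\tfrac1{30}\bigl(E_4(z)-4E_4(2z)+9E_4(3z)-36E_4(6z)\bigr)=1-8q+\cdots.
\]
We can take $m=1$ and $u=2$, so that $C=\pm2$. This justifies Example~\ref{ex:1}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following lemma lets us show that $\lambda(s)=0$ without knowing either $h$ or $\beta$.

\begin{lem}\label{lem:vanish}
Suppose that $\ell\,\|\,s$. If there is a non-principal ideal $\fa$ of $K$, prime to $\ell$, such that $\fa^\ell=(\alpha)$ and $\kappa(\alpha)=0$, then $\lambda(s)=0$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the group of fractional ideals prime to $\ell$, modulo the principal ideals generated by elements of $\ker\kappa$. It has order $\ell h$, and the principal ideals form a subgroup of order $\ell$. The class of $\fa$ has order $\ell$ and lies outside this subgroup. So $\mathcal C$ contains $(\Z/\ell\Z)^2$, and its exponent divides $h$. Since $h\mid d(s)$, the class of $\fq^{d(s)}$ in $\mathcal C$ is trivial.
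\end{proof}

\begin{prop}\label{prop:family}
For every $s_*\in\cS$ there is a polynomial $s(t)\in\Z[t]$ of degree $\ell$, with positive coefficients, such that $s(0)=s_*$, $s(t)-s_*\in24\Z[t]$, and
\[
 s(t)\in\cS,\qquad\lambda(s(t))=0\qquad\text{for all integers }t\geq1.
\]
\end{prop}

Given the proposition, choose an odd $s_*\in\cS$ with $\lambda(s_*)\neq0$ by Theorem~\ref{thm:formula}(2), and put $P(t)=(m^2s(t)+1)/24$. Starting instead from an even $s_*$ with $\lambda(s_*)\neq0$, put $Q(t)=(m^2s(t)-8)/12$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:formula}(1).

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Let $\gamma=2+\sqrt{-s_*}$ if $s_*$ is odd, and $\gamma=1+\sqrt{-s_*}$ if $s_*$ is even. The norm $w_0$ of $\gamma$ is odd, so $\gamma$ and $\bar\gamma$ are coprime. Write
\[
 \gamma^\ell=x_0+y_0\sqrt{-s_*}.
\]
Coprimality gives $y_0\neq0$ and $(2x_0,w_0)=1$. Since $\ell\mid s_*$, the binomial theorem gives $\ell\mid y_0$ and $\ell\nmid x_0$. For a positive multiple $A$ of $24\ell^2mx_0$, define
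\[
 w(t)=w_0+Ay_0^2t,\qquad s(t)=\frac{w(t)^\ell-x_0^2}{y_0^2}.
\]
Then $s(0)=s_*$ and $s(t)-s_*\in A\Z[t]$. Hence $s(t)\in\cS$ for all $t\geq0$.

The element $\alpha=x_0+y_0\sqrt{-s(t)}$ is prime to $\ell$ and has $\kappa(\alpha)=0$. Its norm $w(t)^\ell$ and its trace $2x_0$ are coprime. So $(\alpha)=\fa^\ell$ for an integral ideal $\fa$. By Lemma~\ref{lem:vanish}, we need only arrange that $\fa$ is not principal for $t\geq1$.

If $\fa$ is principal, then $\alpha=\delta^\ell$ for an integer $\delta$ of norm $w(t)$. Let $T\in\Z$ be its trace. Then
\begin{equation}\label{eq:dickson}
 D(T,w(t))=2x_0,
\end{equation}
where $D$ is the integral polynomial with $D(x+y,xy)=x^\ell+y^\ell$. The polynomial $D(T,w)$ is divisible by $T$. As a polynomial in $w$ it has degree $(\ell-1)/2$ and leading coefficient $\pm\ell T$. So $T$ is a divisor of $2x_0$, and \eqref{eq:dickson} confines $w(t)$ to a finite set which does not depend on $A$. If $A$ is large, then $w(t)$ lies outside this set for every $t\geq1$.
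\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $M$ be a common multiple of the moduli of the given classes. Since $P(Mt)\equiv P(0)\pmod M$, it suffices to find infinitely many $n\equiv P(0)\pmod M$ with $\ell\nmid a(n)$. Let $p\equiv1\pmod{24Mms_*}$ be prime. Then $p^2s_*\in\cS$, and Lemma~\ref{lem:hecke} gives $d(p^2s_*)=p\,d(s_*)$. Hence $\lambda(p^2s_*)=\lambda(s_*)\neq0$, and we may take $n=(m^2p^2s_*+1)/24$. The argument for $Q$ is the same.
\end{proof}

Finally, we verify Example~\ref{ex:2}. Put $w=44250t+9$. The index in that example corresponds to
\[
 s=\frac{4(w^5-118^2)}{25},
\]
and $5\,\|\,s$ because $w\equiv9\pmod{125}$. The element $\alpha=118+5\sqrt{-s/4}$ has $\kappa(\alpha)=0$, and its norm $w^5$ is prime to its trace $236$. Equation \eqref{eq:dickson} becomes
\[
 T(T^4-5T^2w+5w^2)=236.
\]
It has no solution with $t\geq1$, since the second factor exceeds $236$ when $|T|\leq236$ and $w\geq44259$. So $\lambda(s)=0$ for $t\geq1$. At $t=0$ we have $s=20\cdot19^2$, and $d(s)=21\,d(20)=42$ by Lemma~\ref{lem:hecke}. Thus $\beta$ is $(2+\sqrt{-5})^{21}$ up to sign and conjugation, and $\lambda(s)\neq0$. Both assertions now follow from Example~\ref{ex:1}.

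\end{document}
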